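# Focusing of rotating geodesic congruences in warped spacetimes

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the fate of timelike geodesic congruences with arbitrary initial expansion, shear and rotation in five dimensional warped spacetimes with a cosmological brane and a time dependent extra dimension. For a growing, reflection symmetric, analytic warp factor we prove that every congruence develops a caustic, provided the scale factors settle down analytically and without resonance. The focusing time is bounded independently of the initial expansion, shear and rotation, and no energy condition is used. Resonance is a true obstruction: we construct a rotating congruence that never focuses when the extra dimension rings at the frequency of the motion about the brane. Along comoving geodesics we obtain the exact supremum of the focusing time. It is the first conjugate point along the extra dimension without rotation, and the fourth with rotation. For a decaying warp factor, we derive an asymptotic law for the volume of every escaping congruence. Among power law models, the threshold between collapse and defocusing is the onset of acceleration.

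## I. INTRODUCTION

The Randall–Sundrum models [1] made warped extra dimensions a standard setting for gravity and cosmology. The motion of test particles in such geometries depends strongly on the warp factor. A growing warp factor confines massive particles near the brane, while a decaying one drives them into the bulk [2].

The collective behaviour of these particles is described by the expansion, shear and rotation (ESR) of a geodesic congruence, which obey the Raychaudhuri equations [3]. The classical focusing theorem [4] assumes that the rotation vanishes. It says nothing about a general congruence, because rotation enters the equation for the expansion with the defocusing sign.

Ghosh, Dasgupta and Kar [5] studied congruences in warped spacetimes with a cosmological thick brane. For two pairs of scale factors they integrated the equations numerically, from selected initial data. They concluded that with a growing warp factor rotation delays focusing but does not prevent it, and attributed this to the turning points of the geodesics. With a decaying warp factor they found asymptotic focusing for a radiation dominated brane and defocusing for a de Sitter brane. Sharma and Ghosh [6] later made a similar numerical study of warped wormholes. The dependence of the focusing time on rotation has also been explored numerically in gravitational collapse [7]. In fluid dynamics, rotation is known to be able to prevent blow-up [8], and the parity of the dimension is known to matter [9]. We know of no proof that focusing survives arbitrary rotation in warped cosmologies, and of no sharp bound on the delay.

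In this article we supply both. The main result, Theorem 2, covers all timelike geodesics and all initial ESR in a large class of models containing the growing warp factor models of [5]. We also show that turning points alone do not force a caustic, and we find the asymptotic volume for a decaying warp factor.

Section II describes the spacetimes and their geodesics. Section IIIA expresses the expansion through a determinant. Section IIIB gives the sharp bound along comoving geodesics. Sections IIIC and IIID treat general geodesics with growing and decaying warp factors. Section IV contains our conclusions.

## II. THE BULK SPACETIMES AND GEODESICS

We use the line element of [5],

$$ds^2=e^{2f(\sigma)}a^2(\eta)\,[-d\eta^2+d\mathbf X^2]+b^2(\eta)\,d\sigma^2 .$$

With $W=e^f$, $dt=a\,d\eta$ and $dy=d\sigma/W$, it becomes

$$ds^2=W^2(y)\,[-dt^2+a^2(t)\,d\mathbf X^2+b^2(t)\,dy^2]. \tag{2.1}$$

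The scale factors are smooth and positive for $t\ge t_0$. A dot denotes $d/dt$, a prime denotes $d/d\sigma$, and $\lambda$ is proper time. The models of [5] have $f=\pm\ln\cosh k\sigma$ and the scale factors of Table I.

| Model | $a$ | $b$ | $s(t)$ | $\dot s$ | $a^{-2}$ | $b$ in terms of $s$ |
|---|---|---|---|---|---|---|
| Set (A), radiation | $2\eta$ | $1+1/\eta$ | $t^{-1/2}$ | $-s^3/2$ | $s^2/4$ | $1+s$ |
| Set (B), de Sitter | $1/(1-\eta)$ | $1-\eta/2$ | $e^{-t}$ | $-s$ | $s^2$ | $(1+s)/2$ |

*Table I. The scale factors of [5], written in the form required by condition (S) below.*

Let $q=(\mathbf X,y)$, and let $\Pi=(\mathbf P,p)$ be the corresponding covariant components of the unit velocity $u$. Timelike geodesics are the trajectories of the Hamiltonian

$$H=\sqrt{W^2+|\mathbf P|^2/a^2+p^2/b^2},\qquad \frac{dt}{d\lambda}=\frac{H}{W^2}. \tag{2.2}$$

Thus $\mathbf P$ is constant and

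$$\dot{\mathbf X}=\frac{\mathbf P}{a^2H},\qquad \dot y=\frac{p}{b^2H},\qquad \dot p=-\frac{WW_y}{H}. \tag{2.3}$$

Put $H_0=\sqrt{W^2+p^2/b^2}$ and $\beta=p/(bH_0)$, so that $|\beta|<1$. Since $H_0$ Poisson commutes with $H$,

$$\frac{d}{dt}\ln H_0=-\beta^2\,\frac{\dot b}{b}. \tag{2.4}$$

For general geodesics with a growing warp factor we shall need two conditions.

**(G)** $f$ is even and real analytic, $f''(0)>0$, $f'>0$ for $\sigma>0$, and $f\to\infty$ as $\sigma\to\infty$.

**(S)** There are an analytic vector field $V$ near $0\in\mathbb R^m$, with $V(0)=0$, and a solution $s(t)\to0$ of $\dot s=V(s)$, such that at late times $a^{-2}$ and $b$ are functions of $s$, analytic at $0$. Moreover $b\to b_\infty>0$ and $\int^\infty|\dot b|\,dt<\infty$.

We denote the eigenvalues of the linearisation of $V$ at $0$ by $\mu_1,\dots,\mu_m$.

Condition (S) holds, with all $\mu_i$ real, for constant scale factors and for Table I. It also holds with real $\mu_i$ for both families considered in [2], with arbitrary positive exponents:

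- For $a\propto t^\nu$ and $b=b_0+b_1t^{-\nu_1}$, take $s=(t^{-1},t^{-2\nu},t^{-\nu_1})$, so that $\dot s=-s_1(s_1,2\nu s_2,\nu_1s_3)$.
- For $a\propto e^{ht}$ and $b=b_0+b_1e^{-h_1t}$, take $s=(e^{-2ht},e^{-h_1t})$.

Complex $\mu_i$ describe damped oscillations of the scale factors.

## III. RAYCHAUDHURI EQUATION AND ESR VARIABLES

### A. The volume element, and AdS without branes

Fix a timelike geodesic $\gamma$. By a Jacobi field we mean a solution $J=(\delta q,\delta\Pi)$ of the linearisation of (2.3) along $\gamma$, with variations taken at equal $t$. A congruence around $\gamma$, labelled by $\zeta\in\mathbb R^4$, gives four Jacobi fields and the determinant

$$D(t)=\det(\partial q/\partial\zeta).$$

Conversely, any four Jacobi fields with $D(t_0)\ne0$ come from a congruence.

The initial data are encoded in the $4\times4$ matrix $\mathsf B=\partial\Pi/\partial q$ at $t_0$. The tensor $\nabla_Bu_A$ is orthogonal to $u$ in both indices, so it is determined by its components along the slice $t=t_0$. These differ from $\mathsf B$ by a fixed symmetric Christoffel term. Hence arbitrary $\mathsf B$ means arbitrary initial ESR, and symmetric $\mathsf B$ means zero rotation.

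Liouville's formula gives $\dot D/D=\partial_i(u^i/u^t)$. Inserting it in $\Theta=(-g)^{-1/2}\partial_A(\sqrt{-g}\,u^A)$, we obtain

$$\Theta=\frac{d}{d\lambda}\ln|\mathcal V|,\qquad \mathcal V=\sqrt{-g}\,u^tD=W^3a^3bH\,D. \tag{3.1}$$

A *caustic*, or congruence singularity, is a zero of $D$. At the first caustic $\int\Theta\,d\lambda=-\infty$. If the metric is analytic there, the zero has finite order and $\Theta\to-\infty$.

The Raychaudhuri equation reads

$$\frac{d\Theta}{d\lambda}+\frac{\Theta^2}{4}+\Sigma^2-\Omega^2+R_{AB}u^Au^B=0. \tag{3.2}$$

An elementary example shows that the sign of the Ricci term cannot settle our question. In AdS$_5$, deviation vectors obey $d^2\xi/d\lambda^2=-k^2\xi$ in a parallel frame. Take the initial velocity gradient to be $k\mathsf J$, with $\mathsf J$ antisymmetric and $\mathsf J^2=-1$. The deviation vectors then evolve by the rotation $\cos k\lambda+\mathsf J\sin k\lambda$. So $\Theta\equiv0$, although $R_{AB}u^Au^B=4k^2>0$.

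We therefore work with $D$ itself, and look for reasons why it must change sign.

### B. Comoving geodesics: the maximal delay due to rotation

Here $f$, $a$ and $b$ are arbitrary smooth functions, and $\gamma$ has $\mathbf P=0$. Neighbouring geodesics may have $\mathbf P\neq0$, and $\gamma$ may move along the extra dimension.

The mixed derivatives $H_{\mathbf Py}$ and $H_{\mathbf Pp}$ vanish on $\gamma$, so the Jacobi equations decouple. Along the brane directions,

$$\delta\mathbf X=\delta\mathbf X(0)+T\,\delta\mathbf P,\qquad T(\lambda)=\int_0^\lambda\frac{d\lambda}{W^2a^2}. \tag{3.3}$$

The surface $\mathbf X=\text{const}$ is totally geodesic. Let $n$ be the unit normal to $u$ in this surface; it is parallel along $\gamma$. The separation along $n$ is $\xi=bH\,\delta y$, and it obeys the Jacobi equation of the surface,

$$\frac{d^2\xi}{d\lambda^2}+K\xi=0,\qquad K=\frac{W''}{b^2W}-\frac{\ddot b}{bW^2}. \tag{3.4}$$

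Let $\xi_1$ and $\xi_2$ be the solutions with initial value and derivative $(1,0)$ and $(0,1)$. Let $0=\lambda_0<\lambda_1<\lambda_2<\cdots$ be the zeros of $\xi_2$. These are the conjugate points along the extra dimension. Constancy of the Wronskian gives

$$(-1)^j\xi_1(\lambda_j)>0. \tag{3.5}$$

**Theorem 1.** *Suppose that $\lambda_4$ exists. Every congruence around $\gamma$ has a caustic before $\lambda_4$, and every irrotational one has a caustic before $\lambda_1$. Both bounds are sharp: the supremum of the first caustic time is $\lambda_4$ over all initial ESR, and $\lambda_1$ over irrotational data.*

*Proof.* Expand the determinant along its fourth row. By (3.1), (3.3) and (3.4),

$$\mathcal V=(Wa)^3\,[\phi(T)\,\xi_1+\psi(T)\,\xi_2], \tag{3.6}$$

where $\phi$ and $\psi$ are polynomials of degree at most three.

Put $T_j=T(\lambda_j)$, an increasing sequence. Suppose that $\mathcal V>0$ on $[0,\lambda_4)$. By (3.5), $(-1)^j\phi(T_j)>0$ for $j\le3$, and $\phi(T_4)\ge0$. Then $\phi$ is a nonzero polynomial with four distinct roots, which is impossible.

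For sharpness, we first show that every pair $\phi=\sum_{j=0}^3\phi_jT^j$, $\psi=\sum_{j=0}^3\psi_jT^j$ with $\phi_0\neq0$ occurs. Take

$$\delta X_i=\zeta_i-T\zeta_{i-1}\quad(i=1,2,3),\qquad \xi=\sum_{j=0}^3(\phi_j\xi_1+\psi_j\xi_2)\,\zeta_j .$$

The cofactors of the fourth row are $\pm(1,T,T^2,T^3)$, so (3.6) holds up to an overall sign.

Now choose $\psi=\prod_{j=1}^3(T_j-T)$. Then $\psi\xi_2$ is positive on $(0,\lambda_4)$ except at $\lambda_1,\lambda_2,\lambda_3$. Choose $\phi=\epsilon\tilde\phi$, where $\tilde\phi$ is the cubic with $\tilde\phi(T_j)=(-1)^j$ for $j=0,\dots,3$. By (3.5), $\tilde\phi\xi_1$ is positive near $\lambda_0,\dots,\lambda_3$. Given any $\bar\lambda<\lambda_4$, the expression (3.6) is therefore positive on $[0,\bar\lambda]$ for small $\epsilon>0$.

The irrotational case is the usual comparison argument. When $B_{AB}=\nabla_Bu_A$ is symmetric, its components in a parallel frame satisfy

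$$\frac{dB_{nn}}{d\lambda}=-\sum_jB_{nj}^2-K\le-B_{nn}^2-K .$$

Thus $B_{nn}$ lies below the logarithmic derivative of $\xi_1+B_{nn}(0)\xi_2$. This function vanishes before $\lambda_1$, by (3.5), so a caustic occurs before $\lambda_1$. The irrotational data $\delta X_i=(1+cT)\zeta_i$, $\xi=(\xi_1+c\xi_2)\zeta_0$ approach the bound as $c\to\infty$. ∎

For $W=\cosh k\sigma$ and constant $b$ we have $K=k^2/b^2$. Whatever the function $a(t)$, the two suprema are $\pi b/k$ and $4\pi b/k$. Rotation thus lengthens the maximal lifetime by exactly a factor of four. With $d$ spatial dimensions on the brane, the same proof gives $\lambda_{d+1}$.

For Set (B) with $W=\cosh\sigma$ we have $K\ge1/2$ for $t\ge0$. By Sturm comparison, all these congruences then focus within proper time $4\sqrt2\,\pi$.

### C. General geodesics with a growing warp factor

When $\mathbf P\ne0$ and $b$ varies, the Jacobi equations are coupled and (3.6) fails. Dropping the coupling at late times is not justified, since the leading terms of $D$ can cancel for special initial data. We shall instead find an exact relation among the values of $D$ at equally spaced times.

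Assume (G) and (S), and write $z=(y,p)$. By (2.4), $H_0$ tends to a finite limit $E$. Hence $z(t)$ stays in a compact set, $\gamma$ exists for all $t\ge t_0$, and $dt/d\lambda$ is bounded above and away from zero. Moreover $z(t)$ approaches the set

$$\mathcal C=\{W^2+p^2/b_\infty^2=E^2\}.$$

Consider the limiting system, which is (2.3) at $s=0$.

- If $E>W(0)$, then $\mathcal C$ is a closed orbit of this system. Let $\Delta$ be half its period.
- If $E=W(0)$, then $\mathcal C$ is the nondegenerate centre $z=0$. Let $\Delta$ be half the period of small oscillations.

In both cases the limiting flow takes each $z\in\mathcal C$ to $-z$ in time $\Delta$.

We call $\gamma$ *resonant* if $\Delta\sum_in_i\,\mathrm{Im}\,\mu_i$ is an odd multiple of $\pi$ for some integers $n_i$. If all the $\mu_i$ are real, no geodesic is resonant.

#### 1. Case 1: no resonance

**Theorem 2.** *Assume (G) and (S), and let $\gamma$ be a non-resonant timelike geodesic. There are a time $t_*$ and an integer $N$, depending only on the spacetime and on $\gamma$, with the following property. For any four Jacobi fields along $\gamma$, the determinant $D$ has a zero in every interval $[t,t+N\Delta]$ with $t\ge t_*$.*

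*Consequently every congruence around $\gamma$ develops a caustic, within a proper time bounded independently of its initial expansion, shear and rotation.*

The proof rests on an algebraic lemma, for which we use three classical facts.

1. The ring $\mathcal O$ of germs of real analytic functions at a point of $\mathbb R^n$ is Noetherian [10].
2. If $I\subset\mathcal O$ is an ideal and $\mathfrak m$ is the ideal of germs vanishing at the point, then $I\cap\mathfrak m^r\subset\mathfrak mI$ for some $r$. This follows from the Artin–Rees lemma [11].
3. If a real polynomial $g$ is positive on $[0,\infty)$, then $(1+x)^Lg(x)$ has strictly positive coefficients for all large $L$. This is the Poincaré–Pólya theorem [12].

Noetherian arguments for iterated germs have been used to bound intersection multiplicities [13]. For linear recurrences with constant coefficients, it is known that the absence of positive roots forces sign changes [14]. The lemma combines these two ideas.

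**Lemma.** *Let $G$ be a germ of an analytic diffeomorphism fixing $x_*$. Suppose that no product of eigenvalues of $DG(x_*)$, with repetitions allowed, is a negative real number. Then for every $F\in\mathcal O$ there are an integer $N$ and germs $e_0,\dots,e_N\in\mathcal O$, all positive at $x_*$, such that*

$$\sum_{j=0}^Ne_j\,(-1)^j\,F\circ G^j=0. \tag{3.7}$$

*Proof.* Let $U\varphi=\varphi\circ G$, and let $I$ be the ideal generated by all the $U^jF$, $j\ge0$. By fact 1, it is generated by $F,\dots,U^{N_0}F$ for some $N_0$. Choose $r$ as in fact 2.

The operator $U$ acts on the finite dimensional space $\mathcal O/\mathfrak m^r$. Let $\chi$ be its characteristic polynomial there, so that $\chi(U)\mathcal O\subset\mathfrak m^r$. On $\mathfrak m^j/\mathfrak m^{j+1}$, the operator is the $j$-th symmetric power of the transpose of $DG(x_*)$. The roots of $\chi$ are therefore $1$ and products of eigenvalues of $DG(x_*)$. None of them lies in $(-\infty,0]$.

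By fact 3, for a suitable sign and large $L$,

$$\pm(1+x)^L\chi(-x)=\sum_{j=0}^Nc_jx^j,\qquad \text{all } c_j>0,\quad N\ge N_0 .$$

Substituting $x=-U$ and applying the result to $F$ gives

$$\sum_{j=0}^Nc_j(-U)^jF=\pm\chi(U)(1-U)^LF\ \in\ I\cap\mathfrak m^r\subset\mathfrak mI .$$

Every element of $\mathfrak mI$ can be written as $\sum_{j=0}^{N}\epsilon_j(-U)^jF$ with $\epsilon_j\in\mathfrak m$. Take $e_j=c_j-\epsilon_j$. ∎

*Proof of Theorem 2.* Keep $\mathbf P$ fixed, and collect the remaining variables as

$$x=(z,s,J_1,J_2,J_3,J_4).$$

The coordinate $\mathbf X$ does not enter the equations. By (G) and (S), the variables $x$ obey an autonomous analytic system for small $s$. Denote its flow by $\Phi_t$.

Let $R$ reverse the signs of $y$ and $p$, and of $\delta y$ and $\delta p$ in each $J_i$. Since $H$ is even in $z$, the map $R$ commutes with $\Phi_t$. Viewed as a function of $x$, the determinant $D$ is a homogeneous quartic in the $J_i$. Exactly one of its rows changes sign under $R$, so

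$$D\circ R=-D. \tag{3.8}$$

Fix $z_*\in\mathcal C$. The analytic map $G=R\circ\Phi_\Delta$ fixes $x_*=(z_*,0,0,0,0,0)$. We now compute the eigenvalues of $DG(x_*)$.

Let $\mathsf M$ be the derivative at $z_*$ of the map induced by $G$ on the $z$ plane at $s=0$. This map preserves oriented area, so $\det\mathsf M=1$. If $\mathcal C$ is a closed orbit, $\mathsf M$ fixes its tangent vector. If $\mathcal C$ is the centre, $\mathsf M$ is the identity. In either case both eigenvalues of $\mathsf M$ equal $1$.

The full derivative is block triangular, for the following reasons.

- The equations for the $J_i$ are linear and homogeneous, so at $J_i=0$ they decouple from the variations of $z$ and $s$.
- The variable $s$ evolves independently of $z$. The $(z,s)$ part has the eigenvalues of $\mathsf M$ together with the numbers $e^{\Delta\mu_i}$.
- In each $J_i$, the component $\delta\mathbf P$ is constant, and $\delta\mathbf X$ does not act back on any variable. The diagonal blocks for $\delta\mathbf P$, $(\delta y,\delta p)$ and $\delta\mathbf X$ are $1$, $\mathsf M$ and $1$.

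All eigenvalues are thus $1$ or $e^{\Delta\mu_i}$. Since $\gamma$ is non-resonant, no product of them is a negative real number.

Apply the Lemma with $F=D$. By (3.8), $(-1)^jD\circ G^j=D\circ\Phi_{j\Delta}$. Hence, in a neighbourhood of $x_*$,

$$\sum_{j=0}^Ne_j(x)\,D(\Phi_{j\Delta}x)=0,\qquad e_j(x)>0 .$$

Suppose that $(z(t),s(t))$ is close to $(z_*,0)$. Given any four Jacobi fields, multiply them by a small common constant, so that $x(t)$ lies in this neighbourhood. This does not move the zeros of $D$. We obtain

$$\sum_{j=0}^Ne_j\,D(t+j\Delta)=0\qquad\text{with all } e_j>0. \tag{3.9}$$

So $D$ cannot be strictly positive, or strictly negative, throughout $[t,t+N\Delta]$.

Finally, finitely many of these neighbourhoods cover the compact set $\mathcal C\times\{0\}$. The point $(z(t),s(t))$ lies in their union for all $t$ beyond some $t_*$. Take the largest of the corresponding integers $N$. The bound on proper time follows because $d\lambda/dt$ is bounded. ∎

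For $f=\ln\cosh k\sigma$, Theorem 2 applies to every timelike geodesic of Sets (A) and (B), and of all the other examples listed in Section II.

#### 2. Case 2: resonance

The hypothesis of non-resonance cannot be removed. Take

$$W=\cosh\sigma,\qquad a=e^t,\qquad b=\exp\!\big[\tfrac15e^{-2t}(2\cos t-\sin t)\big], \tag{3.10}$$

so that $\dot b/b=-e^{-2t}\cos t$. Conditions (G) and (S) hold, with $s=e^{-2t}(1,\cos t,\sin t)$ and eigenvalues $-2$ and $-2\pm i$. We shall see that $\Delta=\pi$, so the geodesics are resonant.

**Proposition.** *The spacetime (3.10) contains a future complete, rotating congruence of timelike geodesics which oscillate about the brane and have no caustic after some time $t_1$.*

*Proof.* Here $W=1/\cos y$. Define $\alpha=(\alpha_1,\alpha_2)$ by

$$\sin y=\alpha_1\cos t+\alpha_2\sin t,\qquad \beta\cos y=\alpha_2\cos t-\alpha_1\sin t. \tag{3.11}$$

Then $|\alpha|^2=1-H_0^{-2}<1$. Equations (2.3) and (2.4) give

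$$\dot y=\frac{H_0}{bH}\,\beta,\qquad \dot\beta=-(1-\beta^2)\Big[\frac{H_0}{bH}\tan y+\beta\,\frac{\dot b}{b}\Big].$$

In the limiting system $H_0/(bH)=1$ and $\dot b=0$. There $\alpha$ is constant, and so $\Delta=\pi$. In the actual system, $\dot\alpha=O(e^{-2t})$ together with its derivatives in $(\alpha,\mathbf P)$, uniformly on compact sets.

The equation $\alpha(t)=\bar\alpha-\int_t^\infty\dot\alpha\,dt$ can therefore be solved by contraction at late times. It gives geodesics depending smoothly on $(\bar\alpha,\mathbf P)$, with $\alpha-\bar\alpha=O(e^{-2t})$ together with first derivatives in these parameters. In particular $\beta=\bar\beta+O(e^{-2t})$ in the same sense, where $\bar\beta(t)$ is obtained from (3.11) with $\alpha=\bar\alpha$.

Consider the family labelled by $(\bar\alpha_1,\bar\alpha_2,X_2,X_3)$, with

$$\mathbf P=(E,0,0),\qquad E=(1-|\bar\alpha|^2)^{-1/2},\qquad X_1(\infty)=0 .$$

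Put $v=E/H_0$. By (2.3) and (2.4),

$$\dot X_1=\frac{e^{-2t}v}{\sqrt{1+e^{-2t}v^2}},\qquad \ln v=\int_t^\infty e^{-2r}\beta^2(r)\cos r\,dr .$$

Write $\partial_i=\partial/\partial\bar\alpha_i$ and $w(r)=e^{-2r}-e^{-4r}$. Differentiating, integrating from $t$ to $\infty$ and exchanging the two integrals, we find

$$\partial_iX_1=-\tfrac12e^{-4t}\int_0^\infty w(r)\cos(t+r)\,\partial_i\bar\beta^2(t+r)\,dr+O(e^{-6t}). \tag{3.12}$$

Up to a sign and the positive factor $\cos y$, the determinant $D$ equals

$$\tilde D=\frac{\partial(X_1,\sin y)}{\partial(\bar\alpha_1,\bar\alpha_2)}=\sin t\,\partial_1X_1-\cos t\,\partial_2X_1+O(e^{-6t}).$$

We have $\bar\beta^2(t)=(\bar\alpha_2\cos t-\bar\alpha_1\sin t)^2+O(|\bar\alpha|^4)$. At $\bar\alpha=(0,\epsilon)$ this gives, uniformly in $t$ and $r$,

$$(\sin t\,\partial_1-\cos t\,\partial_2)\,\bar\beta^2(t+r)=-2\epsilon\cos(t+r)\cos r+O(\epsilon^3).$$

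Hence

$$\tilde D=\epsilon\,e^{-4t}\,[\,\mathcal I(t)+O(\epsilon^2)\,]+O(e^{-6t}),\qquad \mathcal I(t)=\int_0^\infty w(r)\cos^2(t+r)\cos r\,dr. \tag{3.13}$$

Let $w_j=\int_0^\infty w(r)e^{ijr}dr$. Then $w_1=(14+12i)/85$ and $w_3=(-2+36i)/325$, so $|w_1+w_3|<0.3$. It follows that

$$\mathcal I(t)=\tfrac12\,\mathrm{Re}\,w_1+\tfrac14\,\mathrm{Re}\big[e^{2it}(w_1+w_3)\big]>\tfrac7{85}-\tfrac3{40}>0 .$$

Fix a small $\epsilon>0$. Then $\tilde D>0$ for all $t\ge t_1$, for some $t_1$. The coefficient of $e^{-4t}$ in $\tilde D$ is periodic in $t$ and continuous in $\bar\alpha$, so this holds uniformly for $\bar\alpha$ near $(0,\epsilon)$.

The conserved form $d\Pi_i\wedge dq^i$, pulled back to the labels, tends to the nonzero form $dp\wedge dy$ of the limiting system. The congruence therefore rotates. ∎

Each of these geodesics has infinitely many turning points. Turning points alone thus do not force a congruence singularity.

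### D. General geodesics with a decaying warp factor

We now replace (G) and (S) by the following condition.

**(D)** For $\sigma\ge\sigma_0$, we have $f'\le0$, $f''$ is bounded, and $f'\to-k<0$ as $\sigma\to\infty$. The scale factor $a$ is nondecreasing, and $b\to b_\infty\in(0,\infty)$.

This covers $f=-\ln\cosh k\sigma$ and the Randall–Sundrum warp factor away from the brane. We consider any geodesic with $\sigma\ge\sigma_0$ and $p>0$ at $t_0$, and we take $t_0>0$. In the AdS case such geodesics are known to reach the horizon in finite proper time [15]. Define

$$\tau(t)=1+\int_{t_0}^t\frac{dt}{a^2},\qquad \Gamma(t)=\frac{a\,\tau}{t}. \tag{3.14}$$

**Theorem 3.** *Assume (D). The geodesic reaches $\sigma=t=\infty$ at a finite proper time $\lambda_*$, with $\lambda_*-\lambda\sim\kappa/t$ for some $\kappa>0$. For all initial ESR, with the normalisation $D(t_0)=1$,*

$$\mathcal V/\Gamma^3\ \longrightarrow\ C(\mathsf B), \tag{3.15}$$

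*where $C$ is a polynomial in the entries of $\mathsf B$ that is not identically zero. If also $t\dot b\to0$, $t\dot a/a^3\to0$ and $C(\mathsf B)\ne0$, then*

$$(\lambda_*-\lambda)\,\Theta=(3+o(1))\,\frac{t\dot\Gamma}{\Gamma}+o(1). \tag{3.16}$$

*Proof.* We first treat the geodesic. By (2.3), $p$ is nondecreasing and

$$\frac{d(p^2)}{dt}=-b^2\,\frac{d(W^2)}{dt}.$$

So $p$, $H$ and $\dot y$ have finite positive limits. Since $(1/W)_y=-f'\to k$, we have $W\sim1/(ky)$, and $tW$ has a finite positive limit. It follows that $\Pi=\Pi_\infty+O(t^{-2})$, and that

$$\lambda_*-\lambda=\int_t^\infty\frac{W^2}{H}\,dt\sim\frac\kappa t,\qquad \kappa=\lim_{t\to\infty}\frac{t^2W^2}{H}.$$

Next we estimate the Jacobi fields. We have $(W^2)_y=2W^3f'$ and $(W^2)_{yy}=2W^4(3f'^2+f'')$. Thus $H_{\Pi y}=O(t^{-3})$ and $H_{yy}=O(t^{-4})$. The symmetric matrix $M=H_{\Pi\Pi}$ is bounded, and

$$M\Pi=\frac{W^2}{H^3}\,\big(\mathbf P/a^2,\ p/b^2\big),\qquad\text{so}\qquad M\Pi_\infty=O(t^{-2}). \tag{3.17}$$

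The Jacobi equations are

$$\delta\dot q=M\,\delta\Pi+H_{\Pi y}\,\delta y,\qquad \delta\dot p=-H_{yy}\,\delta y-H_{\Pi y}\cdot\delta\Pi,\qquad \delta\dot{\mathbf P}=0 .$$

Let $\rho(t)=\sup_{[t_0,t]}|\delta\Pi|$. Gronwall's inequality applied to the first equation gives $|\delta q|=O(1+t\rho)$. The second then gives $|\delta\dot p|=O(t^{-3}(1+\rho))$, so $\rho$ is bounded. Consequently, for some constant vector $c$,

$$\delta\Pi=\delta\Pi_\infty+O(t^{-2}),\qquad \delta\dot q=M\,\delta\Pi_\infty+O(t^{-2}),\qquad \delta q=c+\Big(\int_{t_0}^tM\,dt\Big)\delta\Pi_\infty+O(t^{-1}). \tag{3.18}$$

Since $M$ is symmetric, the conserved symplectic product of two Jacobi fields $J$ and $\tilde J$ equals $c\cdot\delta\tilde\Pi_\infty-\tilde c\cdot\delta\Pi_\infty$. This product is nondegenerate. The map $J\mapsto(c,\delta\Pi_\infty)$ is therefore an isomorphism onto $\mathbb R^8$.

Now put

$$Y=\delta y+\frac{\mathbf P\cdot\delta\mathbf X}{p_\infty},\qquad \mathbf Q=\delta\mathbf P-\frac{\delta p_\infty}{p_\infty}\,\mathbf P .$$

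By (3.17) and (3.18),

$$\dot Y=O(t^{-2}),\qquad \delta\dot{\mathbf X}=a^{-2}\,\mathsf K\,\mathbf Q+O(t^{-2}),\qquad \mathsf K=\frac1H-\frac{\mathbf P\mathbf P^{T}}{a^2H^3}. \tag{3.19}$$

The $3\times3$ matrix $\mathsf K$ has a positive definite limit $\mathsf K_\infty$. So $Y$ converges, and so does $\delta\mathbf X/\tau$. When $\tau\to\infty$, the latter limit is $\mathsf K_\infty\mathbf Q$.

The linear map $\mathcal E:J\mapsto\lim(\delta\mathbf X/\tau,Y)$ is onto $\mathbb R^4$. If $\tau$ is bounded, take $\delta\Pi_\infty=0$ and vary $c$. If $\tau$ is unbounded, first choose $\delta\Pi_\infty$ to fix $\mathbf Q$, and then choose $c$ to fix the limit of $Y$.

Let $\mathsf Z(t)$ be the matrix whose columns are $(\delta\mathbf X/\tau,Y)$ for the four Jacobi fields of the congruence. A row operation gives $D=\tau^3\det\mathsf Z$. By (3.1),

$$\mathcal V=bH\,(tW)^3\,\Gamma^3\det\mathsf Z. \tag{3.20}$$

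This proves (3.15). The limit of $\mathsf Z$ is affine in $\mathsf B$, so $C$ is a polynomial. It is nonzero exactly when the graph of $\mathsf B$ is transverse to $\ker\mathcal E$. Graphs, and planes transverse to $\ker\mathcal E$, both form open dense subsets of the Grassmannian of 4-planes in $\mathbb R^8$. Hence $C\not\equiv0$.

It remains to prove (3.16). By (3.19), $t\dot Y\to0$ and

$$t\,\frac{d}{dt}\frac{\delta\mathbf X}{\tau}=\frac{t\dot\tau}{\tau}\Big(\mathsf K\mathbf Q-\frac{\delta\mathbf X}{\tau}\Big)+O(t^{-1}).$$

Since $\dot\tau=a^{-2}$ is nonincreasing, $t\dot\tau/\tau$ is bounded. If $\tau\to\infty$, the bracket tends to zero. If $\tau$ is bounded, then $t\dot\tau\to0$. In both cases $t\dot{\mathsf Z}\to0$, and so $t\,d\ln|\det\mathsf Z|/dt\to0$ when $C\neq0$.

The extra hypotheses give $t\dot b\to0$ and $t\dot H=t\,\partial_tH\to0$. Also

$$t\,\frac{d}{dt}\ln(tW)=1+t\dot y\,Wf'\to0 .$$

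Differentiate the logarithm of (3.20), and use $(\lambda_*-\lambda)\,dt/d\lambda\sim t$. This gives (3.16). ∎

We call the initial data *generic* if $C(\mathsf B)\ne0$. Such data have no caustic near $\lambda_*$, although they may have one earlier. Started late enough, they give congruences that survive all the way to $\lambda_*$.

For $a\propto t^\nu$ with $\nu\ge0$, and $t\dot b\to0$, equation (3.16) becomes

$$(\lambda_*-\lambda)\,\Theta\ \longrightarrow\ -3\min(\nu,\,1-\nu). \tag{3.21}$$

There are three regimes.

- If $0<\nu<1$, then $\Gamma\to0$, and the volume of *every* congruence tends to zero.
- If $\nu>1$, the generic volume diverges.
- If $\nu=0$ or $\nu=1$, the generic volume has a finite nonzero limit.

For $a\propto e^{ht}$, the generic expansion is $\Theta\sim3h\kappa/(\lambda_*-\lambda)^2$.

The static case refines an entry of the table in [5]. The congruence computed analytically there has the same $\mathbf P$ and $H$ on all its geodesics. It therefore has $\mathbf Q=0$ and $C=0$, and its collapse at $\sigma=\infty$ is not generic.

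| Warp factor | Constant $a$, $b$ | Set (A), radiation | Set (B), de Sitter |
|---|---|---|---|
| Growing (all geodesics) | Caustic for all ESR | Caustic for all ESR | Caustic for all ESR |
| Decaying (escaping geodesics, no earlier caustic) | Generically a finite nonzero limiting volume | $\mathcal V=O(t^{-3/2}\ln^3t)$ for all ESR; generically $\Theta\sim-\dfrac{3}{2(\lambda_*-\lambda)}$ | Generically $\Theta\sim+\dfrac{3\kappa}{(\lambda_*-\lambda)^2}$ |

*Table II. The results of Theorems 2 and 3 for the warped models of [5].*

## IV. DISCUSSION

With a growing warp factor, the inevitability of focusing suggested by the numerical work of [5] holds for all timelike geodesics and all initial data, in a much larger class of models. The cause is a change of orientation. Half an oscillation about the brane reverses one of the four deviation directions and preserves the other three, so the oriented volume must eventually pass through zero. In pure AdS$_5$ all four directions are reversed together, and rotation can keep the volume constant.

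Along comoving geodesics, each spatial direction of the brane allows rotation to carry the congruence past one more conjugate point, and no further. This gives the sharp bound $\lambda_4$.

The time dependence of $b$ had only a quantitative effect in the examples of [5]. The Proposition shows that its effect can be qualitative. An exponentially damped oscillation at the right frequency admits a congruence with no caustic.

With a decaying warp factor, the generic outcome is controlled by the single function $\Gamma$. For power law branes, the transition from collapse to defocusing occurs exactly where the expansion of the brane begins to accelerate.

Our results have some limits. As in [5], the metrics are prescribed, and we have not identified a matter source for (3.10). The integer $N$ in Theorem 2 comes from a finiteness argument, and we have no explicit value for it. We do not know whether reflection symmetry or analyticity can be dropped from that theorem. Theorem 1 needs neither, but applies only to comoving geodesics. Thin branes and inhomogeneous branes, such as the wormholes of [6], are not covered by Theorem 2 and would be natural cases to examine next.

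## References

[1] L. Randall and R. Sundrum, Phys. Rev. Lett. **83**, 3370 (1999); **83**, 4690 (1999).

[2] S. Ghosh, S. Kar and H. Nandan, *Confinement of test particles in warped spacetimes*, arXiv:0904.2321.

[3] A. K. Raychaudhuri, Phys. Rev. **98**, 1123 (1955).

[4] S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge University Press, 1973), Chapter 4.

[5] S. Ghosh, A. Dasgupta and S. Kar, *Geodesic congruences in warped spacetimes*, arXiv:1008.5008.

[6] V. Sharma and S. Ghosh, *Geodesic congruences in 5D warped Ellis–Bronnikov spacetimes*, arXiv:2205.08865.

[7] R. Shaikh, S. Kar and A. DasGupta, *Evolution of geodesic congruences in a gravitationally collapsing scalar field background*, arXiv:1407.6465.

[8] H. Liu and E. Tadmor, *Rotation prevents finite-time breakdown*, Physica D **188**, 262 (2004).

[9] D. Wei, *Critical thresholds in multi-dimensional restricted Euler equations*, Commun. Math. Sci. **9**, 583 (2011).

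[10] R. Narasimhan, *Introduction to the Theory of Analytic Spaces* (Springer, 1966).

[11] M. F. Atiyah and I. G. Macdonald, *Introduction to Commutative Algebra* (Addison-Wesley, 1969), Chapter 10.

[12] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities* (Cambridge University Press, 1952), Section 2.24.

[13] A. L. Seigal and S. Yakovenko, *Local dynamics of intersections: V. I. Arnold's theorem revisited*, arXiv:1303.0472.

[14] J. P. Bell and S. Gerhold, *On the positivity set of a linear recurrence sequence*, Israel J. Math. **157**, 333 (2007).

[15] A. Chamblin, S. W. Hawking and H. S. Reall, *Brane-world black holes*, Phys. Rev. D **61**, 065007 (2000).
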